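\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[The Bounded Approximation Property in kernels]{On the Bounded Approximation Property in kernels of quotient maps from $\mathcal L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Castillo and Moreno: if $L$ is an $\mathcal L_1$-space and $L/Y$ has the Bounded Approximation Property (BAP), then so does $Y$. The approximating operators are given by the formula $S+R(I-S)$, where $S$ approximates the identity of $L$ and $R$ lifts an approximation of the identity of $L/Y$. The proof starts from the definitions and needs only compactness and the Hahn--Banach and open mapping theorems. The same formula works in $\ell_p(\Gamma)$, $0<p\leq 1$, with an arbitrarily small loss in the constant, and for the uniform approximation property.
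\end{abstract}

\maketitle

\section{Preliminaries}

Spaces are real or complex and need not be separable. Operators are linear and bounded, and $B_X$ is the closed unit ball of $X$. By a \emph{quotient map} we mean an operator that carries the open unit ball onto the open unit ball. Given an exact sequence of Banach spaces
$$0\longrightarrow Y\longrightarrow L\stackrel{q}{\longrightarrow} X\longrightarrow 0,$$
the open mapping theorem allows us to assume, after passing to equivalent norms on $Y$ and $X$, that $Y=\ker q$ and that $q$ is a quotient map. An operator \emph{fixes} a subspace if it is the identity on it.

\begin{defn}
Let $\lambda,\mu\geq 1$.
\begin{enumerate}
\item A space $X$ has the $\mu$-BAP if every finite dimensional subspace of $X$ is fixed by some finite rank operator on $X$ of norm at most $\mu$. It has the BAP if this holds for some $\mu$.
\item A Banach space $L$ is an $\mathcal L_{1,\lambda}$-space if every finite dimensional subspace of $L$ lies in a subspace $E$ that is $\lambda$-isomorphic to some $\ell_1^n$. This means that $E$ has a basis $e_1,\dots,e_n$ such that, for all scalars $a_i$,
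\begin{equation}\label{basis}
\|e_i\|\leq 1\qquad\text{and}\qquad \sum_i|a_i|\leq\lambda\Big\|\sum_i a_ie_i\Big\|.
\end{equation}
It is an $\mathcal L_1$-space if this holds for some $\lambda$.
\end{enumerate}
\end{defn}

The BAP is unaffected by equivalent renormings. We need two facts about $\mathcal L_1$-spaces. Both are classical (see Lindenstrauss and Rosenthal \cite{LR}), and we prove them so that the whole argument is on the page. The first comes from the usual proof of the open mapping theorem and a compactness argument in the manner of Lindenstrauss \cite{Lin}.

\begin{lemma}\label{lift}
Let $L$ be an $\mathcal L_{1,\lambda}$-space, $q:L\to X$ a quotient map and $c>\lambda$. For every finite rank operator $A:L\to X$ there is a finite rank operator $R:L\to L$ with $qR=A$ and $\|R\|\leq c\|A\|$.
\end{lemma}

\begin{proof}
We may assume $\|A\|=1$. Put $G=A(L)$ and $\delta=1-\lambda/c$. Take a finite $\delta$-net of $B_G$ made of points of norm less than $1$, and choose for each of them a preimage under $q$ in $B_L$. Let $H$ be the finite dimensional space spanned by these preimages. By successive approximation, each $z\in B_G$ can be written as $\sum_{k\geq 0}\delta^kz_k$ with all $z_k$ in the net. Hence $z=qh$ for some $h\in H$ with $\|h\|\leq (1-\delta)^{-1}=c/\lambda$.

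Let $E\subset L$ have a basis as in (\ref{basis}). Sending each $e_i$ to such a preimage of $Ae_i$ defines an operator $R_E:E\to H$ with $qR_E=A|_E$ and $\|R_E\|\leq c$. These subspaces $E$ are directed by inclusion and cover $L$. Let $\mathcal U$ be an ultrafilter on them refining the order filter. Since the balls of $H$ are compact, $Rx=\lim_{\mathcal U}R_Ex$ exists in $H$ for every $x\in L$. The map $R$ is linear, $qR=A$ and $\|R\|\leq c$.
\end{proof}

\begin{lemma}\label{bap}
An $\mathcal L_{1,\lambda}$-space $L$ has the $c$-BAP for every $c>\lambda$.
\end{lemma}

\begin{proof}
Fix $\lambda<b<c$ and let $\mathcal C$ be the convex set of finite rank operators on $L$ of norm at most $b$. Let $F\subset L$ have basis $f_1,\dots,f_n$, and let $P$ be a projection of $L$ onto $F$.

Given $g_1,\dots,g_n\in L^*$, apply Lemma \ref{lift} with both $q$ and $A$ equal to the natural map $L\to L/\bigcap_i\ker g_i$. This gives $R\in\mathcal C$ with $g_iR=g_i$ for all $i$, so that $\sum g_i(Rf_i)=\sum g_i(f_i)$. By the Hahn--Banach theorem, $(f_i)_i$ therefore lies in the norm closure of $\{(Rf_i)_i:R\in\mathcal C\}$ in $L^n$. Thus some $R\in\mathcal C$ satisfies $\|(I-R)P\|\leq c-b$. The finite rank operator $R+(I-R)P$ fixes $F$ and has norm at most $c$.
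\end{proof}

\section{Results for $\mathcal L_1$-spaces}

The theorem below was obtained for $L=\ell_1$ by Lusky \cite{Lu1,Lu2}, and under the stronger hypothesis that $X^*$ has the BAP by Figiel, Johnson and Pe\l czy\'nski \cite[Thm.~2.1(b)]{FJP}. The general case is due to Castillo and Moreno \cite[Thm.~2.1]{CM}. They first transfer the BAP from $X$ to a space $co_z(X)$ that linearizes the $z$-linear maps on $X$. They then reach $Y$ through a push-out diagram, the injectivity of $L^*$ and the three-space theorem of Godefroy and Saphar \cite{GS}. Cabello S\'anchez, Castillo and Moreno \cite{CCM} use a similar linearizing space to treat $\ell_p$, $0<p\leq1$.

The proof given here uses none of these tools and takes place inside the given sequence. The idea of looking for operators on $L$ that leave $Y$ invariant comes from \cite{FJP}. Close in spirit is also the direct argument by which Figiel and Johnson \cite{FJ} construct such operators when the subspace is an $\mathcal L_\infty$-space. Combining two operators as $S+R-RS$ is an old device in the study of approximation properties; see \cite{JRZ,Cas}. Our contribution is the observation that it gives the whole theorem when the operators are chosen in the order below.

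\begin{theorem}\label{main}
Let $0\to Y\to L\stackrel{q}{\to}X\to 0$ be an exact sequence of Banach spaces. If $L$ is an $\mathcal L_1$-space and $X$ has the BAP, then $Y$ has the BAP.
\end{theorem}

\begin{proof}
Assume that $q$ is a quotient map, $Y=\ker q$, $L$ is an $\mathcal L_{1,\lambda}$-space and $X$ has the $\mu$-BAP. Fix $c>\lambda$ and let $F\subset Y$ be finite dimensional. Choose, one after another, finite rank operators
\begin{enumerate}
\item $S:L\to L$ fixing $F$, with $\|S\|\leq c$ (Lemma \ref{bap});
\item $T:X\to X$ fixing the finite dimensional space $qS(L)$, with $\|T\|\leq\mu$;
\item $R:L\to L$ with $qR=Tq$ and $\|R\|\leq c\mu$ (Lemma \ref{lift}).
\end{enumerate}
The finite rank operator
\begin{equation}\label{formula}
U=S+R(I-S)
\end{equation}
fixes $F$, and $\|U\|\leq c+c\mu(1+c)$. Since $TqS=qS$,
\begin{equation}\label{commute}
qU=qS+Tq-TqS=Tq.
\end{equation}
Hence $U(Y)\subset Y$, and $U|_Y$ is the required operator.
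\end{proof}

What has been constructed is a commutative diagram
$$
\begin{CD}
0@>>>Y@>>>L@>q>>X@>>>0\\
@. @V{U|_Y}VV @VUVV @VVTV @.\\
0@>>>Y@>>>L@>>q>X@>>>0
\end{CD}
$$
whose vertical arrows have finite rank. The construction of $U$ works for every finite dimensional $F\subset L$, so the \emph{pair} $(L,Y)$ has the BAP in the sense of \cite{FJP}. For general Banach spaces this is strictly stronger than the BAP of the three spaces in the sequence, according to a recent preprint of Cai and Sun \cite{CS}.

\section{Quantitative results for $\ell_p$-spaces and the UAP}

The proof of Theorem \ref{main} is complete. We record two further uses of formula (\ref{formula}).

In $\ell_p(\Gamma)$ one can take for $S$ a coordinate projection, and then the two terms of (\ref{formula}) act on disjoint sets of coordinates. This gives the BAP of the kernels considered in \cite{Lu1,Lu2} for $p=1$ and in \cite{CCM} for $p<1$, with an arbitrarily small loss in the constant. The BAP of a $p$-Banach space is defined as before.

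\begin{prop}
Let $0<p\leq1$ and let $Y$ be a closed subspace of $\ell_p(\Gamma)$. If $\ell_p(\Gamma)/Y$ has the $\mu$-BAP, then $Y$ has the $\nu$-BAP for every $\nu>\mu$.
\end{prop}

\begin{proof}
Write $L=\ell_p(\Gamma)$ and let $q:L\to L/Y$ be the natural map. Choose $b>\mu$ and $\eta>0$ with $b^p+(1+b^p)\eta^p\leq\nu^p$. Let $F\subset Y$ be finite dimensional. Since the coordinate functionals separate points, there is a bounded projection $P$ of $L$ onto $F$. Take a finite rank coordinate projection $S$ with $\|(I-S)P\|\leq\eta$, and a finite rank operator $T$ on $L/Y$ fixing $qS(L)$, with $\|T\|\leq\mu$.

The first paragraph of the proof of Lemma \ref{lift} applies to $G=Tq(L)$ and any $0<\delta<1$, now with the bound $\|h\|\leq(1-\delta^p)^{-1/p}$. For small $\delta$ it gives a finite dimensional $H\subset L$ and, for each unit vector $e_\gamma$, some $h_\gamma\in H$ with $qh_\gamma=Tqe_\gamma$ and $\|h_\gamma\|\leq b$. Setting $Re_\gamma=h_\gamma$ defines a finite rank operator with $qR=Tq$ and $\|R\|\leq b$.

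The operator $U$ of (\ref{formula}) leaves $Y$ invariant by (\ref{commute}), and
$$\|Ux\|^p\leq\|Sx\|^p+b^p\|(I-S)x\|^p\leq b^p\|x\|^p.$$
The finite rank operator $V=U+(I-U)P$ fixes $F$. It leaves $Y$ invariant because $P(L)\subset Y$. Finally, $I-U=(I-R)(I-S)$, so $\|V\|^p\leq b^p+(1+b^p)\eta^p\leq\nu^p$.
\end{proof}

A space has the \emph{uniform approximation property} (UAP) if, in the definition of the BAP, the rank of the operator fixing $F$ can also be bounded by a function of $\dim F$. Castillo and Moreno \cite[Section 2]{CM} ask whether their theorem holds for the UAP. A positive answer can be deduced from the UAP case of \cite[Thm.~2.1(a)]{FJP}, applied to the dual sequence, and Heinrich's theorem \cite{H} that a space has the UAP exactly when its dual does. Formula (\ref{formula}) gives it without duality. We use the known fact that every $\mathcal L_1$-space has the UAP (Pe\l czy\'nski and Rosenthal \cite{PR}; see also \cite[proof of Thm.~2.1(c)]{FJP}).

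\begin{prop}
Let $0\to Y\to L\to X\to0$ be an exact sequence of Banach spaces. If $L$ is an $\mathcal L_1$-space and $X$ has the UAP, then $Y$ has the UAP.
\end{prop}

\begin{proof}
Repeat the proof of Theorem \ref{main}, with $S$ and $T$ supplied by the UAP of $L$ and $X$. Their norms are bounded independently of $F$, and their ranks $s$ and $t$ are bounded in terms of $\dim F$. Apply Lemma \ref{lift} with $c=2\lambda$, so that $\delta=1/2$, and take as the net a maximal $\frac12$-separated subset of the open unit ball of $G$. As $G$ has real dimension at most $2t$, comparison of volumes shows that the net has at most $5^{2t}$ points. So $U$ has rank at most $s+5^{2t}$, and its norm is bounded independently of $F$.
\end{proof}

The argument does not settle the other two questions raised in \cite[Section 2]{CM}, on the commuting BAP and on finite dimensional decompositions.

\begin{thebibliography}{99}

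\bibitem{CCM} F. Cabello S\'anchez, J. M. F. Castillo and Y. Moreno, \emph{On the bounded approximation property on subspaces of $\ell_p$ when $0<p<1$ and related issues}, arXiv:1808.03169.

\bibitem{CS} G. Cai and L. Sun, \emph{Approximation properties of Banach space pairs and quotients of $\ell_p$}, preprint (2026), arXiv:2611.40430.

\bibitem{Cas} P. G. Casazza, \emph{Approximation properties}, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, Amsterdam, 2001, 271--316.

\bibitem{CM} J. M. F. Castillo and Y. Moreno, \emph{On the bounded approximation property in Banach spaces}, Israel J. Math. 198 (2013), 243--259; arXiv:1307.4383.

\bibitem{FJ} T. Figiel and W. B. Johnson, \emph{The dual form of the approximation property for a Banach space and a subspace}, Studia Math. 231 (2015), 287--292; arXiv:1508.01212.

\bibitem{FJP} T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \emph{Some approximation properties of Banach spaces and Banach lattices}, Israel J. Math. 183 (2011), 199--231.

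\bibitem{GS} G. Godefroy and P. D. Saphar, \emph{Three-space problems for the approximation properties}, Proc. Amer. Math. Soc. 105 (1989), 70--75.

\bibitem{H} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. 313 (1980), 72--104.

\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem{Lin} J. Lindenstrauss, \emph{Extension of compact operators}, Mem. Amer. Math. Soc. 48 (1964).

\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. 7 (1969), 325--349.

\bibitem{Lu1} W. Lusky, \emph{A note on Banach spaces containing $c_0$ or $C_\infty$}, J. Funct. Anal. 62 (1985), 1--7.

\bibitem{Lu2} W. Lusky, \emph{Three space properties and basis extensions}, Israel J. Math. 107 (1998), 17--27.

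\bibitem{PR} A. Pe\l czy\'nski and H. P. Rosenthal, \emph{Localization techniques in $L^p$ spaces}, Studia Math. 52 (1975), 263--289.

\end{thebibliography}

\end{document}
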